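\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}

\title{Universally optimal point configurations for tensor product energies on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the point configurations on $\T^d$, $d\ge2$, which are universally optimal for tensor product energies. Bilyk, Nagel and Ruohoniemi proved that a Latin hypercube set with a single distance vector minimizes the energy with potential $f$ whenever equispaced points minimize the energy of $\log f$ on the circle. We show that, for any number of points $N$, no other configuration has this property. Apart from at most finitely many pairs $(N,d)$, the classification stays the same if one tests only logarithmically convex, or only logarithmically absolutely monotone, potentials. For logarithmically convex potentials on $\T^2$ there are no exceptions, so no Fibonacci lattice with more than five points is universally optimal for this class. Finally, for each $N$ we determine all sufficiently large dimensions in which a universally optimal $N$-point set exists.
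\end{abstract}

\section{Introduction}

\subsection{Energies and classes of potentials}

Let $\T=\R/\Z$ and let $\|t\|$ be the distance from $t$ to the nearest integer. A configuration is a family $X=(\mathbf x^v)_{v\in V}$ of points of $\T^d$, indexed by a set $V$ of size $N\ge2$. For a pair $P=\{u,v\}\subseteq V$ and a continuous even function $g:\T\to\R$ we write
\[
\delta_i^X(P)=\|x_i^u-x_i^v\|,\qquad g^X(P)=\sum_{i=1}^d g\big(\delta_i^X(P)\big).
\]
The \emph{tensor product energy} with potential $f=e^g$ is
\[
E_g(X)=\sum_{u\ne v}\ \prod_{i=1}^d f(x_i^u-x_i^v)=2\sum_P\exp g^X(P).
\]
For example, minimizing the periodic $L_2$-discrepancy amounts to the choice $f(t)=\frac12-t+t^2$ on $[0,1]$, see \cite{HO}.

\begin{defi}
Let $\cG$ be a class of functions $g$. A configuration is \emph{$\cG$-optimal} if it minimizes $E_g$ among all $N$-point configurations in $\T^d$ for every $g\in\cG$.
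\end{defi}

This is the tensor product form of universal optimality in the sense of Cohn and Kumar \cite{CK}. We consider four classes. The first three come from the work of Bilyk, Nagel and Ruohoniemi \cite{BNR}.
\begin{itemize}
\item $\cE_N$ consists of the \emph{$N$-equispacing} functions, those for which $N$ equispaced points minimize $\sum_{u\ne v}g(x^u-x^v)$ on $\T$.
\item $\cC$ consists of the functions which are convex and nonincreasing on $[0,\frac12]$.
\item $\cA$ consists of the functions which, up to an additive constant, are absolutely monotone in $\cos2\pi t$.
\item $\cP$ consists of the polynomials with nonnegative coefficients in
\[
b(t)=(1-2\|t\|)^2 .
\]
\end{itemize}
One has $\cP\subseteq\cC\cap\cA$ and $\cC\cup\cA\subseteq\cE_N$, see \cite[\S2.1]{BNR}.

A configuration is a \emph{Latin hypercube set} if each coordinate projection consists of $N$ equispaced points. It has a \emph{single distance vector} if the multiset $\{\delta_1^X(P),\dots,\delta_d^X(P)\}$ does not depend on $P$. Shortening the terminology of \cite{Nag2}, we call a Latin hypercube set with a single distance vector \emph{equilateral}. The main result of \cite{BNR} reads as follows.

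\begin{thm}[{\cite[Theorem 2.3]{BNR}}]\label{thm:bnr}
Every equilateral set is $\cE_N$-optimal.
\end{thm}

\subsection{Dimension $d=2$: Fibonacci lattices}

If $N=F_j$ is a Fibonacci number, the Fibonacci lattice consists of the multiples of $(1,F_{j-1})/N$ in $\T^2$. Hinrichs and Oettershagen \cite{HO} showed by computer that it minimizes the periodic $L_2$-discrepancy for $N\le13$. Nagel \cite{Nag1} treated families of potentials for $N=3$ and $N=5$, and Theorem~\ref{thm:bnr} applies to $N=2,3,5$. It is conjectured in \cite{BNR} that all Fibonacci lattices are optimal for a broad class of potentials. The class is not specified there, but $\cC$ and $\cA$ are the natural candidates.

\subsection{Higher dimensions}

By \cite[Lemma 2.2]{BNR}, an equilateral set can exist only if
\begin{equation}\label{eq:div}
\frac{N-1}{\gcd(2,N-1)}\ \Big|\ d .
\end{equation}
Thus Theorem~\ref{thm:bnr} gives no information when $N>2d+1$. For prime $N$, lattices show that \eqref{eq:div} is also sufficient \cite{BNR}. Nagel \cite{Nag2} recently extended Theorem~\ref{thm:bnr} to general product spaces. He also constructed equilateral sets in dimension $N(N-1)/(2p)$ for prime powers $N=p^r\ge3$, and in some dimension $O(N^{24}\log^6N)$ for every $N$. Related lower bounds for the discrepancy of grid designs go back to Fang, Tang and Yin \cite{FTY}. These works give sufficient conditions for optimality, and leave open whether there are any other universally optimal sets.

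\subsection{Main results}

We prove the following for $d\ge2$.
\begin{itemize}
\item A configuration is $\cE_N$-optimal \emph{if and only if} it is equilateral (Theorem~\ref{thm:main}). There is no restriction on $N$.
\item The same equivalence holds for each of the classes $\cP$, $\cC$ and $\cA$ whenever $N\le2d+1$ or $N\ge N_0$, where $N_0$ is an absolute constant (Theorem~\ref{thm:small}). In particular, it holds for all $N$ in every sufficiently high dimension.
\item The only $\cC$-optimal sets in $\T^2$ are the Fibonacci lattices with $2$, $3$ and $5$ points (Theorem~\ref{thm:plane}).
\item If $N\equiv2\pmod4$ and $N\ge6$, then \eqref{eq:div} must be strengthened to $2(N-1)\mid d$. With this correction, the divisibility condition is sufficient for all large $d$ (Theorem~\ref{thm:exist}).
\end{itemize}
Hence the class in the Fibonacci conjecture cannot contain $\cC$, $\cA$ or even $\cP$. Our results do not decide the conjecture for an individual potential, such as that of the periodic $L_2$-discrepancy. For the three smaller classes we also leave open the finitely many pairs with $2d+1<N<N_0$, except for $\cC$ in dimension two. We do not compute $N_0$.

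\section{Universally optimal sets have a single distance vector}

\subsection{Limiting potentials}

We obtain necessary conditions by letting the potential degenerate.

\begin{lem}\label{lem:basic}
Let $X$ be $\cG$-optimal, where $\cG=\cP$ or $\cG=\cC$. Then
\begin{itemize}
\item[(i)] $X$ is a Latin hypercube set;
\item[(ii)] $\max_Pg^X(P)\le\max_Pg^Z(P)$ for all $g\in\cG$ and all $N$-point configurations $Z$ in $\T^d$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be a Latin hypercube set. Differentiating $E_{\varepsilon b}(X)\le E_{\varepsilon b}(Y)$ at $\varepsilon=0^+$ gives $\sum_Pb^X(P)\le\sum_Pb^Y(P)$. On $[0,1]$ the function $b(t)=(1-2t)^2$ is strictly convex. For $N$ points on $\T$, the $N$ arcs which span $r$ consecutive gaps have total length $r$. Jensen's inequality for $r=1,\dots,N-1$ therefore shows that equispaced points are the only minimizers of $\sum_{u\ne v}b(x^u-x^v)$. This proves (i). For (ii), let $\lambda\to\infty$ in $E_{\lambda g}(X)\le E_{\lambda g}(Z)$.
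\end{proof}

For $N\le3$ every Latin hypercube set is equilateral, so in the proofs we assume $N\ge4$. If $Y$ is a Latin hypercube set, the pairs with $\delta_i^Y(P)=1/N$ form a Hamilton cycle $C_i^Y$ on $V$. Conversely, any $d$ Hamilton cycles define a Latin hypercube set, uniquely up to translations and reflections. Put
\[
m^Y(P)=\#\{i:P\in C_i^Y\},\qquad \rho=\frac{2d}{N-1}.
\]
The mean of $m^Y$ over all pairs is $\rho$. The next lemma compares $X$ with small perturbations of $Y$.

\begin{lem}\label{lem:compare}
Let $X$ be $\cP$-optimal and let $Y$ be a Latin hypercube set. For each $i$ let $z_i:C_i^Y\to\R$ have sum zero. Then for all $\lambda\ge0$ and $g\in\cP$,
\begin{equation}\label{eq:compare}
\sum_P\exp\big(\lambda m^X(P)+g^X(P)\big)\le\sum_P\exp\Big(\lambda\sum_{i:\,P\in C_i^Y}e^{-z_i(P)}+g^Y(P)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $s_k=(b/b(1/N))^k\in\cP$. For large $k$, define $Y_k$ by changing the length of each gap $P\in C_i^Y$ in the $i$-th coordinate to
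\[
\frac1N+\Big(1-\frac2N\Big)\frac{z_i(P)}{4k}.
\]
The gaps still sum to $1$. The value of $s_k$ at this gap is $(1-z_i(P)/(2k))^{2k}$, which tends to $e^{-z_i(P)}$. All other coordinate distances in $Y_k$ tend to numbers in $[2/N,1/2]$, so their $s_k$-values tend to $0$. Since $X$ is a Latin hypercube set, \eqref{eq:compare} is the limit of $E_{\lambda s_k+g}(X)\le E_{\lambda s_k+g}(Y_k)$.
\end{proof}

\subsection{Walecki's cycles and the range $N\le2d+1$}

Call a Latin hypercube set $Y$ \emph{balanced} if $m^Y$ takes only the values $\lfloor\rho\rfloor$ and $\lceil\rho\rceil$. By convexity,
\begin{equation}\label{eq:bal}
\sum_Pe^{m^Y(P)}\le\sum_Pe^{m^X(P)}
\end{equation}
for every balanced $Y$ and every Latin hypercube set $X$, with equality only if $X$ is balanced.

Walecki's classical construction (see \cite{Als}) provides a balanced set. Let $V=\Z_{N-1}\cup\{\infty\}$. Give the pair $\{u,v\}\subseteq\Z_{N-1}$ the label $u+v$, and the pair $\{\infty,u\}$ the label $2u$. The pairs with labels $2j$ and $2j+1$ are exactly the edges of the Hamilton cycle
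\[
W_j=(\infty,\ j,\ j+1,\ j-1,\ j+2,\ j-2,\ \dots).
\]
Let $W$ be the Latin hypercube set defined by $W_0,\dots,W_{d-1}$. Then $m^W(P)$ counts the integers in $[0,2d)$ which are congruent modulo $N-1$ to the label of $P$. Hence $W$ is balanced.

\begin{prop}\label{prop:high}
If $N\le2d+1$, then every $\cP$-optimal set $X$ is equilateral.
\end{prop}

\begin{proof}
We have $\rho\ge1$. Suppose first that $\rho$ is not an integer. We claim that there is a balanced $Y$ such that $m^Y(P)\ne m^Y(P')$ for two edges $P,P'$ of the same cycle $C_i^Y$.

If $N$ is even, then $d\ge N/2$, and we take $Y=W$. The cycle $W_{N/2-1}$ carries the labels $N-2$ and $0$, on which $m^W$ equals $\lfloor\rho\rfloor$ and $\lceil\rho\rceil$ respectively. If $N$ is odd, the first $\lfloor\rho\rfloor(N-1)/2$ cycles of $W$ cover every pair $\lfloor\rho\rfloor$ times. The remaining cycles are edge-disjoint, and their union is a regular graph which is neither empty nor complete. Permute the vertices of these remaining cycles simultaneously, so that their union contains exactly one of two given consecutive edges of $W_0$. This proves the claim.

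Apply \eqref{eq:compare} with $\lambda=1$, $g=0$, $z_i(P)=t$, $z_i(P')=-t$, and all other values of the $z_j$ equal to zero. At $t=0$ the right-hand side has derivative $e^{m^Y(P')}-e^{m^Y(P)}\ne0$. For some $t$ it is therefore smaller than $\sum_Pe^{m^Y(P)}$, contrary to \eqref{eq:bal}.

Thus $\rho$ is an integer and $m^W\equiv\rho$. By \eqref{eq:compare} and the equality case of \eqref{eq:bal}, also $m^X\equiv\rho$. Fix $g\in\cP$, and let $\bar g$ be the common mean of $g^X$ and $g^W$. The map $u\mapsto u+1$ sends $W_j$ to $W_{j+1}$, and $W_d$ has the same edges as $W_0$. So this map preserves $g^W$, and the $d$ sums $\sum_{P\in W_j}(g^W(P)-\bar g)$ are equal. Their total is $\rho\sum_P(g^W(P)-\bar g)=0$, so each of them vanishes. We may therefore use \eqref{eq:compare} with $Y=W$ and
\[
z_i(P)=\frac{g^W(P)-\bar g}{\rho\lambda}.
\]
Every exponent on the right is then $\lambda\rho+\bar g+O(1/\lambda)$. Dividing by $e^{\lambda\rho}$ and letting $\lambda\to\infty$, we get $\sum_P\exp g^X(P)\le\binom N2e^{\bar g}$. By strict convexity, $g^X$ is constant.

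Taking $g=b^k$, we see that all power sums of the numbers $b(\delta_i^X(P))$, $i=1,\dots,d$, are independent of $P$. Since $b$ is injective on $[0,\frac12]$, the set $X$ has a single distance vector.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $d\ge2$ and $N\ge2$. An $N$-point configuration in $\T^d$ is $\cE_N$-optimal if and only if it is a Latin hypercube set with a single distance vector.
\end{thm}

For $N>2d+1$ we find a potential for which $W$ is at least as good as every Latin hypercube set, but is not in equilibrium. Equilibrium under arbitrary force laws was studied on the sphere by Leech \cite{Lee}.

\begin{proof}
By Theorem~\ref{thm:bnr} and Proposition~\ref{prop:high}, it remains to show that there is no $\cE_N$-optimal set $X$ if $N>2d+1$. In this case $N\ge6$.

Hermite interpolation in the variable $\cos2\pi t$ gives an even trigonometric polynomial $g$ of degree at most $N-2$ which satisfies the $N-1$ conditions
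\[
g(r/N)=\mathbf 1_{r=1}\quad(1\le r\le N/2),\qquad g'(r/N)=\mathbf 1_{r=2}\quad(1\le r<N/2).
\]
The Fej\'er kernel $(\sin N\pi t/\sin\pi t)^2$ has double zeros at these nodes. It has degree $N-1$ and positive cosine coefficients. After adding a large multiple of it, we may assume that $g(t)=\sum_{k=0}^{N-1}a_k\cos2\pi kt$ with all $a_k\ge0$. Then $g\in\cE_N$, because
\[
\sum_{u,v}g(x^u-x^v)=\sum_ka_k\Big|\sum_ve^{2\pi\mathrm ikx^v}\Big|^2
\]
and the terms with $k\ge1$ vanish for equispaced points.

We have $g^Y=m^Y$ for every Latin hypercube set $Y$. By Lemma~\ref{lem:basic}(i) and \eqref{eq:bal}, $E_g(W)\le E_g(X)$, so $W$ is a minimizer. On the cycle $W_1=(\infty,1,2,0,3,-1,\dots)$ the two vertices at distance two from $0$ are $1$ and $-1$. Since $1<2d\le N-2$, we have $m^W(\{0,1\})=1$ and $m^W(\{0,-1\})=0$. Hence the derivative of $E_g$ at $W$, with respect to the coordinate of the point $0$ that belongs to $W_1$, equals $\pm2(e-1)\ne0$. This is a contradiction.
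\end{proof}

\section{Smaller classes of potentials}

The last proof used an oscillating potential. We now show that for large $N$ the monotone potentials given by $\cP$ suffice.

\begin{thm}\label{thm:small}
There is an absolute constant $N_0$ with the following property. Let $d\ge2$, and let $N\le2d+1$ or $N\ge N_0$. For each $\cG\in\{\cP,\cC,\cA\}$, an $N$-point configuration in $\T^d$ is $\cG$-optimal if and only if it is equilateral.
\end{thm}

By Theorem~\ref{thm:bnr} and Proposition~\ref{prop:high}, we need only exclude $\cP$-optimal sets with $N>2d+1$ and $N$ large. Throughout this section, $X$ is a $\cP$-optimal set with $N>2d+1$. Asymptotic notation refers to $N\to\infty$, and all implied constants are absolute.

The idea is that points of $X$ which are neighbours in one coordinate must be as far apart as possible in the others. We construct sets in which such points are very far apart. To match these sets, $X$ must contain some other pair which is too close for Lemma~\ref{lem:basic}(ii).

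\subsection{Edge-disjoint cycles}

Call a Latin hypercube set \emph{simple} if its cycles are edge-disjoint, and put
\[
S_g(Y)=\sum_{i\ne j}\ \sum_{P\in C_i^Y}g\big(\delta_j^Y(P)\big).
\]

\begin{lem}\label{lem:S}
For any $N>2d+1$, the set $X$ is simple, and $S_g(X)\le S_g(Y)$ for all $g\in\cP$ and all simple $Y$ in $\T^d$.
\end{lem}

\begin{proof}
Simple sets exist, since $W$ is one. Apply \eqref{eq:compare} to a simple $Y$, with $z_i=0$ and $\varepsilon g$ in place of $g$. Divide by $e^\lambda$ and let $\lambda\to\infty$. We get $m^X\le1$ and
\[
\sum_{m^X(P)=1}e^{\varepsilon g^X(P)}\le\sum_{m^Y(P)=1}e^{\varepsilon g^Y(P)}.
\]
Both sums have $dN$ terms. Differentiate at $\varepsilon=0^+$ and subtract $dNg(1/N)$.
\end{proof}

Our competitors are built from cells. Let $M\le N/2$ be even and put $m=2\lfloor N/(2M)\rfloor$. Fix $M$ disjoint $m$-element subsets of $V$, the \emph{cells}. Fewer than $2M$ vertices are left over. A \emph{pattern} is an ordering $(A_1,B_1,\dots,A_{M/2},B_{M/2})$ of the cells, and it \emph{couples} $A_s$ with $B_s$. An ordering of $V$ \emph{follows} the pattern if it lists the vertices of $A_1$ and $B_1$ alternately, then those of $A_2$ and $B_2$ alternately, and so on, with the leftover vertices at the end. Each ordering gives a Hamilton cycle, and a coordinate in which the $p$-th vertex lies at $p/N$.

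\begin{lem}\label{lem:zigzag}
Let $N>25$. Suppose that $D$ patterns are given, and that no two cells are coupled in more than $m/2$ of them. Let $H$ be a graph on $V$ of maximum degree $k$ with no edge between different cells, and let $2D+k\le N/5$. Then one can choose an ordering following each pattern, and change each ordering by at most $3M$ transpositions, so that the resulting $D$ cycles are edge-disjoint and contain no edge of $H$.
\end{lem}

\begin{proof}
Index two cells by $\Z_m$ as $\{a_s\}$ and $\{a'_s\}$. For $0\le t<m/2$, the path
\[
a_0,\ a'_{2t+1},\ a_1,\ a'_{2t+2},\ \dots,\ a_{m-1},\ a'_{2t+m}
\]
uses only edges $a_sa'_{s'}$ with $s'-s\in\{2t,2t+1\}$. These $m/2$ paths are thus edge-disjoint. Use a different one each time the two cells are coupled. In each resulting cycle, mark the fewer than $3M$ edges which are not part of its chosen paths. The unmarked edges of all the cycles are distinct and do not lie in $H$. We remove the marked edges while keeping this property.

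Call two vertices joined if they form an edge of $H$ or of a current cycle. Each vertex is joined to at most $N/5$ others. Let $x$ be an endpoint of a marked edge, and write $v^\pm$ for the neighbours of $v$ on the cycle in question. Choose $y$ at distance at least $3$ from $x$ on this cycle, such that $y$ is joined to neither of $x^\pm$ and $x$ is joined to neither of $y^\pm$. This excludes at most $5+4N/5<N$ vertices. Transpose $x$ and $y$, and leave the four new edges unmarked. The number of marked edges in this cycle decreases, and the lemma follows.
\end{proof}

\subsection{The range $2\le d\le N^{0.7}$}

Let $R=\min\{d,\lfloor\frac14\log_2N\rfloor\}$. Put $q=\lfloor N^{1/4}\rfloor$ if $R=d$, and $q=R$ otherwise. We use $M=2^Rq$ cells $V(\omega,s)$, where $\omega\in\{0,1\}^R$ and $0\le s<q$. For large $N$ we have $R\ge2$, $M/N\le1/q$ and $d\le m/2$.

Give the coordinate $i$ the \emph{type} $\tau\in\{1,\dots,R\}$ with $\tau\equiv i\pmod R$. Its pattern lists the cells in lexicographic order of $(\omega_\tau,s)$. It couples $V(\omega,s)$ with $V(\omega',s)$, where $\omega'$ differs from $\omega$ in every place except $\tau$. Lemma~\ref{lem:zigzag}, with $H$ empty, gives a simple set $Y$ in $\T^d$.

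Before the transpositions, a vertex of $V(\omega,s)$ lies at $\omega_\tau/2+s/(2q)+O(1/q)$ in each coordinate of type $\tau$. So if $i$ and $j$ have different types, all but $O(M)$ edges $P\in C_i^Y$ satisfy $\delta_j^Y(P)=\frac12-O(1/q)$, and hence $b(\delta_j^Y(P))=O(q^{-2})$. The proportion of pairs $i\ne j$ of equal type is at most $1/R$, and it is zero if $R=d$. Lemma~\ref{lem:S} now gives
\[
S_b(X)\le S_b(Y)\le\theta Nd(d-1),\qquad
\theta=\begin{cases}O(N^{-1/2}),&R=d,\\ O(1/\log N),&R<d.\end{cases}
\]
By averaging, some cycle $C_i^X$ has consecutive vertices $u,v,w$ with
\[
\sum_{j\ne i}\big(b(x_j^u-x_j^v)+b(x_j^v-x_j^w)\big)\le2\theta(d-1).
\]
Since $\|t-\frac12\|=\frac12\sqrt{b(t)}$, the triangle inequality gives $\|t+t'\|^2\le\frac12(b(t)+b(t'))$. Thus the pair $Q=\{u,w\}$ satisfies
\begin{equation}\label{eq:close}
\delta_i^X(Q)=2/N,\qquad\sum_{j\ne i}\delta_j^X(Q)^2\le\theta d .
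\end{equation}

To contradict Lemma~\ref{lem:basic}(ii) we use a greedy choice of points. If $U=-U\subseteq\T^d$ has volume less than $1/N$, there is an $N$-point set $Z$ in which no two points have their difference in $U$.

Suppose that $R<d$, so that $16^d>N$. The set $U=\{\mathbf t:\sum_j\|t_j\|<d/100\}$ has volume at most $(d/50)^d/d!\le(e/50)^d<1/N$. As $b(t)\le1-2\|t\|$, we obtain a set $Z$ with $\max b^Z\le0.98d$. But $b(t)\ge1-4\|t\|$ and \eqref{eq:close} give $b^X(Q)\ge(1-o(1))d$, a contradiction.

Suppose that $R=d$, so that $d\le\log N$. Let
\[
g=b^k+b^l,\qquad k=\lceil N^{0.9}\rceil,\qquad l=\lceil N^{0.2}\rceil .
\]
By \eqref{eq:close}, every $\delta_j^X(Q)$ is $O(N^{-1/4}\sqrt{\log N})$, and one of them is $2/N$. Hence $g^X(Q)\ge d+1-o(1)$. Let $U$ be the set of $\mathbf t$ with $\|t_j\|<N^{-0.88}$ and $\|t_{j'}\|<N^{-0.18}$ for some $j\ne j'$. Its volume is at most $4d^2N^{-1.06}<1/N$. Consider a pair $P$ in the corresponding set $Z$, and recall that $b(t)\le e^{-4\|t\|}$. If all its coordinate distances are at least $N^{-0.88}$, then $g^Z(P)\le d+o(1)$. Otherwise all but one of them are at least $N^{-0.18}$, and $g^Z(P)\le2+o(1)$. Since $d\ge2$, this is again a contradiction.

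\subsection{The range $N^{0.7}\le d<(N-1)/2$}

Here we use a theorem of Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT}: \emph{for all sufficiently large $N$, every regular graph on $N$ vertices of even degree at least $\lfloor N/2\rfloor$ is an edge-disjoint union of Hamilton cycles.}

Let $g=b^{50}$, so that $0\le g\le1$ and $\int_\T g=1/101$. The mean $\mu$ of $g$ over the nonzero multiples of $1/N$ is $1/101+O(1/N)$. Let $Y$ be a simple set in any dimension $d'$. The function $g^Y-d'\mu$ has sum zero, so we can define
\begin{equation}\label{eq:T}
T(Y)=\sum_{m^Y(P)=0}\big(g^Y(P)-d'\mu\big)=\sum_{i,j=1}^{d'}\ \sum_{P\in C_i^Y}\big(\mu-g(\delta_j^Y(P))\big).
\end{equation}

Let $Z$ consist of $N$ independent uniform points of $\T^d$. By Hoeffding's inequality, each pair satisfies $g^Z(P)\ge d/101+\sqrt{d\log N}$ with probability at most $N^{-2}$. For some $Z$ no pair does, so Lemma~\ref{lem:basic}(ii) gives $g^X\le d\mu+2\sqrt{d\log N}$ for large $N$. Put $k=N-1-2d\ge1$. There are $Nk/2$ pairs with $m^X(P)=0$. By Lemma~\ref{lem:S},
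\begin{equation}\label{eq:Tbound}
T(Y)\le T(X)\le Nk\sqrt{d\log N}\qquad\text{for every simple $Y$ in $\T^d$.}
\end{equation}

Take $M=1000$ cells. Let $k_0$ be the largest integer with $k_0\le\min\{k,m/2\}$ and $k_0\equiv k\pmod2$, and put $d_0=(N-1-k_0)/2\ge d$. Partition $V$ into $M$ parts by adding the leftover vertices to the last cell. Since $m$ and $Nk_0$ are even, each part carries a $k_0$-regular graph. Let $H$ be the union of these graphs.

Split the complete graph on the set of cells into $M-1$ perfect matchings, and use each matching as the couples of $\lfloor m/20\rfloor$ patterns. This gives $D$ patterns with $N/21\le D\le N/20$. Remove $H$ and the $D$ cycles of Lemma~\ref{lem:zigzag} from the complete graph on $V$. What remains is regular of even degree at least $4N/5-1$, so it decomposes into Hamilton cycles. Together with the first $D$ cycles, these define a simple set $Y_0$ in $\T^{d_0}$. Its uncovered pairs are exactly the edges of $H$.

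In each of the first $D$ coordinates, all but $O(k_0)$ of the $Nk_0/2$ edges of $H$ have length at most $2/M$, and $g(2/M)=0.996^{100}>0.6$. In the other coordinates we use only $g\ge0$. For large $N$ this gives
\[
T(Y_0)\ge\frac{Nk_0}2\Big(\frac D2-d_0\mu\Big)\ge\frac{Nk_0}2\Big(\frac N{42}-\frac N{200}\Big)\ge\frac{N^2k_0}{120}.
\]
If $k_0=k$, this contradicts \eqref{eq:Tbound}. Otherwise $k_0\ge m/2-1\ge N/3000$, and we keep a uniformly random set of $d$ coordinates of $Y_0$. Each term with $i=j$ in \eqref{eq:T} equals $N(\mu-g(1/N))\in[-N,0]$. Hence some choice $Y$ satisfies
\[
T(Y)\ge\frac{d(d-1)}{d_0(d_0-1)}\,T(Y_0)-dN\ge cNd^2
\]
with an absolute constant $c>0$. Now \eqref{eq:Tbound} gives $d^3=O(N^2\log N)$, contrary to $d\ge N^{0.7}$. This completes the proof of Theorem~\ref{thm:small}. \qed

\section{Logarithmically convex potentials on $\T^2$}

For the class $\cC$ in dimension two, an explicit argument covers every $N$.

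\begin{thm}\label{thm:plane}
Up to symmetries of the torus, the $\cC$-optimal configurations of $N\ge2$ points in $\T^2$ are exactly the Fibonacci lattices with $2$, $3$ and $5$ points.
\end{thm}

\begin{proof}
We multiply coordinates by $N$, so that Latin hypercube sets lie in $\Z_N^2$, and write $|t|=N\|t/N\|$. Observe that if $\delta_2^X$ is constant on $C_1^X$, then $X$ is a translate of a lattice
\[
\Lambda_h=\{(t,ht):t\in\Z_N\},\qquad\gcd(h,N)=1.
\]
Indeed, the steps of the second coordinate are all $\pm h$, and two consecutive steps cannot cancel. With \eqref{eq:div} this shows that the three listed lattices are the only equilateral sets in $\T^2$. Theorem~\ref{thm:bnr} and Proposition~\ref{prop:high} settle $N\le5$.

Let $X$ be $\cC$-optimal with $N\ge6$. For $Y=X$, $\lambda=1$ and $g=b$, the inequality \eqref{eq:compare} is an equality at $z=0$. Differentiating in $z_1$, we find that $m^X+b^X$ is constant on $C_1^X$. As $X$ is simple by Lemma~\ref{lem:S}, $\delta_2^X$ is constant on $C_1^X$. We may thus assume $X=\Lambda_h$.

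For an integer $2\le a\le N/2$ let $g_a(t)=\max\{a-|t|,0\}$, a rescaled member of $\cC$. Expand $E_{\varepsilon g_a}$ to second order in $\varepsilon$. The terms which involve only one coordinate are the same for all Latin hypercube sets. Among these sets, $X$ therefore minimizes
\[
Q_a(Y)=\sum_{\{u,v\}}g_a(y_1^u-y_1^v)\,g_a(y_2^u-y_2^v).
\]
Exchanging the first coordinates of $(0,0)$ and $(1,h)$ changes $Q_a(X)$ by
\[
\sum_{t\ne0,1}\big(g_a(t-1)-g_a(t)\big)\big(g_a(ht)-g_a(h(t-1))\big)=2\big(g_a(ah)-g_a(h)\big).
\]
Here the first factor is $1$ for $2\le t\le a$, is $-1$ for $1-a\le t\le-1$, and vanishes otherwise. The change must be nonnegative, so
\begin{equation}\label{eq:swap}
|h|<a\le N/2\quad\Longrightarrow\quad|ah|\le|h| .
\end{equation}
If $N$ is even, then $h$ is odd and \eqref{eq:swap} fails for $a=N/2$.

Let $N=2n+1$. For each of the $N^2$ translates of $\{0,\dots,n-1\}^2$, let $\nu$ be the number of points of $Y$ in it. Then $\sum\nu=Nn^2$ and $\sum\binom\nu2=Q_n(Y)$. We claim that for $Y=\Lambda_2$ the counts take only two consecutive values. Let $S$ be the set of second coordinates in $n$ consecutive columns. Then $S$ and $S+1$ are disjoint and miss just one residue. So for an interval $I$ of $n$ residues, the numbers $\#(S\cap I)$ and $\#(S\cap(I-1))$ have sum $n-1$ or $n$. They differ by at most one, whence $n-2\le2\#(S\cap I)\le n+1$, as claimed. By strict convexity, the counts for $X$ also take only two consecutive values.

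Now let $S=\{0,h,\dots,(n-1)h\}$ and $\nu(v)=\#(S\cap\{v,\dots,v+n-1\})$. Then
\[
\nu(v)+\nu(v+n)=n-\mathbf 1_S(v-1).
\]
Both $n-1$ and $n$ occur, and the even one is twice one of the two values of $\nu$. Let $A$ be the set on which $\nu$ takes its other value. The set of $v$ for which the sum is odd is then the disjoint union of $A$ and $A-n$. This set is $S+1$ or its complement.

Multiplying by $h^{-1}$, we obtain a partition of an interval of $L\in\{n,n+1\}$ residues into pairs with difference $\pm\kappa'$, where $\kappa'=|nh^{-1}|$. Since $L\le N-\kappa'$, no pair wraps around the circle. The first $\kappa'$ elements must therefore be matched with the next $\kappa'$, and so on. Thus $L=2\kappa\kappa'$ for an integer $\kappa$. From $2n\equiv-1$ and $4\kappa\kappa'=N\pm1$ we get $h^{-1}\equiv\pm2\kappa'$ and $h\equiv\pm2\kappa$. Exchanging and reflecting the axes if necessary, we may assume that $h=2\kappa$ and $2\kappa^2\le n+1$.

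If $N\ge9$, it follows that $2\kappa<n-1$ and $3\kappa\le n$. Then $|(n-1)h|=3\kappa>|h|$, which contradicts \eqref{eq:swap}. If $N=7$, then $h=2$, and in the original scale two points of $X$ have $\ell_1$-distance $3/7$. Any seven points of the $8$-point Fibonacci lattice have mutual $\ell_1$-distances at least $1/2$. This contradicts Lemma~\ref{lem:basic}(ii) for $g(t)=-\|t\|$.
\end{proof}

\begin{rem}
The Fibonacci lattices with $8$ and $13$ points already fail for $f(t)=e^{-\varepsilon\|t\|}$ with small $\varepsilon>0$. For $N=8$ the exchange above lowers $Q_4$ from $80$ to $78$. For $N=13$ one has $Q_6(\Lambda_8)=442$ and $Q_6(\Lambda_2)=429$.
\end{rem}

\section{Existence of sets with a single distance vector}

By Theorem~\ref{thm:main}, it remains to decide when equilateral sets exist. For $N\ge3$ put
\[
c_N=\begin{cases}(N-1)/2,&N\text{ odd},\\ N-1,&N\equiv0\pmod4,\\ 2(N-1),&N\equiv2\pmod4.\end{cases}
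\]

\begin{thm}\label{thm:exist}
Let $N\ge3$. If $\T^d$ contains an equilateral set of $N$ points, then $c_N\mid d$. The converse holds for all $d\ge d_*(N)$. Consequently, for $d\ge d_*(N)$ and each $\cG\in\{\cE_N,\cC,\cA,\cP\}$, a $\cG$-optimal $N$-point set exists in $\T^d$ if and only if $c_N\mid d$.
\end{thm}

We first solve the problem with signed multiplicities and then add many copies of a complete solution. This strategy is due to Graver and Jurkat \cite{GJ} and Wilson \cite{Wil} in the setting of block designs.

\begin{lem}\label{lem:four}
Let $\psi$ be a function from the unordered pairs of a set with at least four elements to a divisible abelian group. If
\[
\psi(x,y)+\psi(x',y')=\psi(x,y')+\psi(x',y)
\]
for all distinct $x,x',y,y'$, then $\psi(x,y)=\alpha(x)+\alpha(y)$ for some function $\alpha$.
\end{lem}

\begin{proof}
Fix an element $o$. By hypothesis, $\psi(o,x)+\psi(o,y)-\psi(x,y)$ does not change when one of $x,y$ is replaced, so it is constant. Write this constant as $2\alpha(o)$ and put $\alpha(x)=\psi(o,x)-\alpha(o)$.
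\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The case $N=3$ is trivial, so let $N\ge4$. We again use coordinates in $\Z_N$. For even $N$, any two points of an equilateral set have $\ell_1$-distance
\[
L=\frac{dN^2}{4(N-1)} .
\]
Since $|s-t|\equiv s+t\pmod2$, the perimeter $3L$ of a triangle is even. Together with \eqref{eq:div}, this proves $c_N\mid d$.

For a bijection $\sigma:V\to\Z_N$, let $e_\sigma$ be the vector whose entry at $(\{x,y\},r)$, $1\le r\le N/2$, is $1$ if $|\sigma(x)-\sigma(y)|=r$ and $0$ otherwise. Put $w_d=\frac d{N!}\sum_\sigma e_\sigma$. Its entries are $2d/(N-1)$ for $r<N/2$ and $d/(N-1)$ for $r=N/2$. Any representation of $w_d$ as a sum of vectors $e_\sigma$ has $d$ terms, and these are the coordinates of an equilateral set.

It suffices to show that $w_{c_N}=\sum_\sigma n_\sigma e_\sigma$ with $n_\sigma\in\Z$. Indeed, a multiple of $c_N$ can be written as $d=qN!+jc_N$ with $0\le j<N!/c_N$. Then $w_d=\sum_\sigma(q+jn_\sigma)e_\sigma$, and all coefficients are nonnegative once $q$ is large.

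Let $d=c_N$. By duality, we must show that a homomorphism $\varphi$ from the integer vectors to $\T$ which vanishes on all $e_\sigma$ also vanishes on $w_d$. Such a homomorphism is given by even functions $\varphi_{xy}:\Z_N\setminus\{0\}\to\T$ with
\begin{equation}\label{eq:dual}
\sum_{\{x,y\}}\varphi_{xy}\big(\sigma(x)-\sigma(y)\big)=0\qquad\text{for all }\sigma .
\end{equation}
Fix distinct $x,x',y,y'$ and let $\psi=\varphi_{xy}+\varphi_{x'y'}-\varphi_{xy'}-\varphi_{x'y}$. Take the alternating sum of \eqref{eq:dual} over the four bijections obtained from $\sigma$ by exchanging $x$ with $x'$, $y$ with $y'$, both, or neither. This shows that $(s,t)\mapsto\psi(s-t)$ satisfies the hypothesis of Lemma~\ref{lem:four}. Hence $\psi(s-t)=\alpha(s)+\alpha(t)$. By translation invariance, any two of the increments $\alpha(s+1)-\alpha(s)$ have sum zero. So they are all equal, and $\psi$ belongs to the group
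\[
B=\{r\mapsto\beta+r\gamma:\ \beta,\gamma\in\T,\ 2\gamma=N\gamma=0\}.
\]
Apply Lemma~\ref{lem:four} again, now in the divisible group of even functions modulo $B$. We obtain
\[
\varphi_{xy}(r)=\alpha_x(r)+\alpha_y(r)+\beta_{xy}+r\gamma_{xy},\qquad2\gamma_{xy}=N\gamma_{xy}=0,
\]
with even functions $\alpha_x$. Put $K=\sum_x\sum_{r\ne0}\alpha_x(r)+\sum_{\{x,y\}}\beta_{xy}$ and $\gamma_x=\sum_{y\ne x}\gamma_{xy}$. Then \eqref{eq:dual} becomes
\begin{equation}\label{eq:K}
K+\sum_x\sigma(x)\gamma_x=0\qquad\text{for all }\sigma .
\end{equation}

If $N$ is odd, all $\gamma_{xy}$ vanish, so $\varphi(w_d)=dK=0$. If $N$ is even, then $L$ is even, and $\varphi(w_d)=dK+L\sum_{\{x,y\}}\gamma_{xy}=dK$. Exchanging two consecutive values of $\sigma$ in \eqref{eq:K} shows that all $\gamma_x$ equal the same $\gamma$, with $2\gamma=0$. Thus $dK=d\binom N2\gamma$. This vanishes, because $\binom N2$ is even when $4\mid N$, and $d$ is even when $N\equiv2\pmod4$.

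The last assertion follows from Theorem~\ref{thm:bnr} and Proposition~\ref{prop:high}, if we take $d_*(N)\ge(N-1)/2$.
\end{proof}

\end{document}
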